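\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{theoa}{Theorem 1}
\newtheorem*{theob}{Theorem 2}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tors}{\mathrm{tors}}
\numberwithin{equation}{section}

\begin{document}
\title[The homotopy domination problem]{The homotopy domination problem for\\ simply connected complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a fixed finite simply connected complex $X$, we study the problem of deciding whether $X$ is a homotopy retract of a given finite simply connected complex. We prove that this problem is decidable if $X$ is rationally a point or an odd sphere, that it is at least as hard as Hilbert's tenth problem over $\Q$ if $X$ is rationally a $2$-sphere, and that it is undecidable for every other $X$. We also show that domination is undecidable, and that Borsuk's capacity is not computable, already for simply connected complexes of dimension four.
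\end{abstract}

\maketitle

\section*{Introduction}
Homotopy domination compares two spaces by asking whether one is a retract of the other in the homotopy category. We write $X\le Y$, and say that $Y$ \emph{dominates} $X$, if there are maps
$$
g\colon X\longrightarrow Y,\qquad r\colon Y\longrightarrow X,\qquad r\circ g\simeq\id_X.
$$
Borsuk~\cite{Bo79} called the number of homotopy types dominated by a finite complex its \emph{capacity}. Ko\l odziejczyk proved that this number is finite for simply connected complexes, and more generally when the fundamental group is finite~\cite{Ko03}. It has been computed for particular families of spaces; see for instance~\cite{MMM}.

For arbitrary finite complexes domination is undecidable, because triviality of the fundamental group is. For simply connected complexes, the known results point in two directions. On the one hand, homotopy groups are computable~\cite{Br57}, and Nabutovsky and Weinberger~\cite{NW} explained how to decide homotopy equivalence. On the other hand, \v Cadek, Kr\v c\'al, Matou\v sek, Vok\v r\'inek and Wagner~\cite{CKMVW} proved that the extension problem for maps into an even sphere is undecidable. Hence no algorithm decides whether a \emph{given} inclusion has a retraction. The extension problem is decidable for maps into odd spheres~\cite{Vo17} and, by a theorem of Manin~\cite{Ma23}, into all rational H-spaces.

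None of these results settles domination, where neither map is prescribed, and to our knowledge its decidability has remained open. We treat each fixed $X$ separately. Let $\Dom(X)$ be the problem of deciding, for a finite simplicial complex $Y$ promised to be simply connected, whether $X\le Y$.

\begin{theoa}
Let $X$ be a finite simply connected complex.
\begin{itemize}
\item[{\rm (i)}] If $X$ is rationally a point or an odd sphere, then $\Dom(X)$ is decidable.
\item[{\rm (ii)}] If $X$ is rationally $S^2$, then Hilbert's tenth problem over $\Q$ is Turing reducible to $\Dom(X)$.
\item[{\rm (iii)}] In all other cases, $\Dom(X)$ is undecidable.
\end{itemize}
\end{theoa}

Part (i) is Theorem~\ref{thm:odd} and part (ii) is Theorem~\ref{thm:S2}. Part (iii) combines Theorems~\ref{thm:even}, \ref{thm:hyp} and~\ref{thm:ell}. The last two use the negative solution of Hilbert's tenth problem for finitely generated rings~\cite{KP}, \cite{ABHS}.

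A negative solution over $\Q$ is given in the recent preprints \cite{OAI} and~\cite{BB}. We do not use it in any proof. Combined with it, Theorem~1 says that \emph{$\Dom(X)$ is decidable if and only if $X$ is rationally a point or an odd sphere}. This dividing line differs from the one for extensions. For example, the extension problem for maps into $S^3\times S^3$ or $SU(3)$ is decidable, whereas domination of these spaces is not.

Encoding equations by cells attached along Whitehead products is an idea of~\cite{CKMVW}. The reduction, for more general targets, to equations built from one bilinear map is due to Manin~\cite{Ma23}. The new difficulty is that $X$ might be a retract of the resulting space in an unintended way, which carries no solution of the equations. We exclude this by building spaces for which every domination of $X$ yields a self-map of $X$ that is invertible modulo torsion. Four constructions are needed, and the elliptic--hyperbolic dichotomy shows that they cover all the cases in (iii).

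We also determine the first dimension in which undecidability occurs.

\begin{theob}
The following are equivalent for an integer $d\ge 0$:
\begin{itemize}
\item[{\rm (i)}] Domination is decidable among finite simply connected complexes of dimension at most $d$.
\item[{\rm (ii)}] The capacity of finite simply connected complexes of dimension at most $d$ is computable.
\item[{\rm (iii)}] $d\le 3$.
\end{itemize}
\end{theob}

This follows from Proposition~\ref{pro:dim3}, Theorem~\ref{thm:dim4} and Corollary~\ref{cor:capacity}. The only undecidability result it requires is Hilbert's tenth problem over $\Z$.

\bigskip
\noindent{\bf Organization of the paper.} Section 1 sets up the Diophantine problems and the finite approximations used later. Section 2 proves Theorem 2. Section 3 treats rational spheres. In Section 4 we give the construction based on Whitehead products and apply it to hyperbolic complexes. Section 5 deals with the remaining elliptic complexes.

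\section{Diophantine systems and finite approximations}
We first fix conventions and put Hilbert's tenth problem into two convenient forms. We then explain how to replace certain homotopy pullbacks by finite complexes.

\subsection{Conventions}
Throughout, $X$ is a finite simply connected complex and $X_\Q$ is its rationalization. Coefficients are integral unless indicated. By Whitehead's theorem, $X\le Y$ if and only if some composite $X\to Y\to X$ is a homology isomorphism.

Since $X$ is fixed, finitely many choices depending only on $X$ can be built into an algorithm. Complexes whose cells are attached along explicit combinations of Whitehead products can be triangulated effectively, as in~\cite{CKMVW}. A map between finite complexes that is known to exist, and is specified by checkable conditions, can be found by searching through simplicial maps on subdivisions.

\subsection{Diophantine systems}
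The following result is in~\cite{KP}; see also~\cite{ABHS}. For $R=\Z$ it is the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{Mat93}.

\begin{theo}[Koymans--Pagano, Alp\"oge--Bhargava--Ho--Shnidman]\label{thm:H10}
Let $R$ be an infinite finitely generated commutative ring. Solvability in $R$ of finite systems of polynomial equations with coefficients in $R$ is undecidable.
\end{theo}

Consider finitely many integral bilinear forms $L_k(u,v)$, where $u=(u_0,\dots,u_m)$ and $v=(v_0,\dots,v_m)$, and put $Q_k(u)=L_k(u,u)$. By a \emph{solution} we mean a common rational zero of the $L_k$ with $u_0=v_0=1$.

\begin{defi}
Let $h\ge 1$. The family $(L_k)$ is an \emph{$h$-system} if every solution satisfies $u=v$, and every solution with coordinates in $\frac1h\Z$ is integral.
\end{defi}

Thus the solutions of an $h$-system are the common zeros of the $Q_k$ with $u_0=1$.

\begin{lemma}\label{lem:hsystem}
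For each $h\ge1$, it is undecidable whether an $h$-system has an integral solution.
\end{lemma}
\begin{proof}
Rewrite a Diophantine equation as a system of equations of the forms $w_i=1$, $w_i+w_j=w_l$ and $w_iw_j=w_l$. For each unknown $w_i$, add unknowns and equations defining $w_i^2,\dots,w_i^h$. Since $2^h>h$, a rational number whose $h$th power lies in $\frac1h\Z$ is an integer. Now replace the three kinds of equations by
$$
u_iv_0=u_0v_0,\qquad u_iv_0+u_jv_0=u_lv_0,\qquad u_iv_j=u_lv_0,
$$
and add the equations $u_iv_0=u_0v_i$ for all $i$.
\end{proof}

Let $B\colon U\times V\to G$ be a bilinear map of finitely generated abelian groups. A \emph{$B$-system} is a finite system of equations
\begin{equation}\label{eq:Bsystem}
\sum_{i,j}c_{ij}B(u_i,v_j)+\sum_iB(u_i,\beta_i)+\sum_jB(\alpha_j,v_j)-\gamma=0
\end{equation}
in unknowns $u_i\in U$ and $v_j\in V$, with constants $c_{ij}\in\Z$, $\alpha_j\in U$, $\beta_i\in V$ and $\gamma\in G$. The next lemma follows from Theorem~\ref{thm:H10} by the method of Garreta, Miasnikov and Ovchinnikov~\cite{GMO}. We include the argument.

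\begin{lemma}\label{lem:bilinear}
If $B\otimes\Q\ne0$, then solvability of $B$-systems is undecidable.
\end{lemma}
\begin{proof}
An equation holds modulo torsion if and only if its multiple by the exponent of the torsion of $G$ holds. So we may assume that $G$ is free. Dividing $U$ and $V$ by the two kernels of $B$, we may also assume that $B$ is nondegenerate and that $U$ and $V$ are nonzero lattices, with bases $(e_k)$ and $(e'_l)$.

Let $R$ be the ring of those endomorphisms $f$ of $U$ for which some endomorphism $f^*$ of $V$ satisfies $B(fu,v)=B(u,f^*v)$ for all $u,v$. Represent an unknown $f\in R$ by unknowns $fe_k\in U$ and $f^*e'_l\in V$, subject to $B(fe_k,e'_l)=B(e_k,f^*e'_l)$. By nondegeneracy, $ff'=f''$ is equivalent to
$$
B(f'e_k,f^*e'_l)=B(f''e_k,e'_l)\quad\text{for all $k,l$}.
$$
Sums and equality with a constant are expressed by comparing the elements $B(fe_k,e'_l)$. Hence polynomial systems over $R$ translate into $B$-systems. The centre of $R$ is defined by commutation with a finite additive basis, and Theorem~\ref{thm:H10} applies to it.
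\end{proof}

\subsection{Finite approximations}
An \emph{approximation} of a space $W$ will mean a $(2\dim X+1)$-connected map $Y\to W$ from a finite simply connected complex. It identifies homotopy and cohomology groups in degrees at most $2\dim X$, and every map $X\to W$ lifts to $Y$ up to homotopy.

\begin{lemma}\label{lem:approx}
Let $W$ be the homotopy pullback of a diagram $E\to B\leftarrow E'$. Assume that $B$ is a finite product of spaces $S^j$ and $K(\Z,j)$ with $2\le j\le\dim X$, that $E$ and $E'$ are finite products of such spaces and finite simply connected complexes, and that the maps are given simplicially or by cohomology classes. If $W$ is simply connected, then an approximation of $W$ can be computed.
\end{lemma}
\begin{proof}
Only sufficiently high skeleta matter. So we may assume that the diagram consists of finite simplicial sets, and that $B$ has one vertex and no nondegenerate edges. By~\cite{EM66}, $H_*(W)$ is the homology of the two-sided cobar construction on the normalized chains, which is finitely generated in each degree. Therefore, for a map $Y\to W$ presented by a homotopy commutative square of finite simplicial sets, with its homotopy, the induced map on homology is computable in each degree.

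Enumerate such squares together with derivations showing that $\pi_1(Y)$ is trivial. Stop when the map on homology is an isomorphism through degree $2\dim X+1$. The search ends because $W$ is simply connected and of finite type.
\end{proof}

\section{The domination problem for four-dimensional complexes}
This section contains the proof of Theorem~2. It also shows, in the simplest case, how unintended retractions can be excluded.

\begin{propo}\label{pro:dim3}
For finite simply connected complexes of dimension at most three, domination is decidable and capacity is computable.
\end{propo}
\begin{proof}
Such a complex, or any homotopy retract of it, is the cofibre of a map between finite wedges of $2$-spheres. By the Smith normal form, it is a wedge of spheres and Moore spaces determined by its homology. Hence the types dominated by $Y$ correspond to the isomorphism classes of graded direct summands of $\widetilde H_*(Y)$.
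\end{proof}

\begin{theo}\label{thm:dim4}
It is undecidable whether a finite simply connected complex of dimension four dominates $S^2\times S^2$.
\end{theo}
\begin{proof}
Let $Q_1,\dots,Q_s$ be the quadratic forms of a $1$-system. Discarding redundant ones, assume that they are linearly independent. Introduce variables $y,w_1,\dots,w_s$ and put
$$
P_0=u_0y,\qquad P_j=Q_j(u)+yw_j\quad(1\le j\le s).
$$
Let $\Lambda$ be the group of integral linear forms in all these variables, and let $T$ be a wedge of $2$-spheres with $\pi_2(T)=\Lambda$. The Whitehead product embeds the group $\mathrm{Sym}^2\Lambda$ of quadratic forms in $\pi_3(T)$. Form $Y$ by attaching $4$-cells to $T$ along $P_0,\dots,P_s$. A homotopy class of maps $T\to S^2$ is an integral point $p\in\mathrm{Hom}(\Lambda,\Z)$. It extends to $Y$ if and only if $P_j(p)=0$ for all $j$.

Suppose that $u$ is an integral solution. The classes $u_0,y\in\pi_2(Y)$ have zero Whitehead product, so they define $g\colon S^2\times S^2\to Y$. The points with coordinates $(u,y,w)$ equal to $(u,0,0)$ and $(0,1,0)$ define $r\colon Y\to S^2\times S^2$. The composite $rg$ is the identity on $H^2$, and hence is an equivalence.

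Conversely, suppose that $rg\simeq\id$. Then $g$ gives nonzero $\alpha,\beta\in\Lambda$ with
$$
\alpha\beta=\sum_{j\ge0}\lambda_jP_j=\sum_{j\ge1}\lambda_jQ_j(u)+y\Big(\lambda_0u_0+\sum_{j\ge1}\lambda_jw_j\Big).
$$
If $\lambda_j\ne0$ for some $j\ge1$, the form on the right has rank at least three, which is impossible. So $\alpha\beta=\lambda_0u_0y$, and we may assume that $\alpha$ is an integer multiple of $u_0$. The corresponding component of $r$ is an integral zero $p$ of all the $P_j$ with $\alpha(p)=1$. Thus $u_0(p)=\pm1$ and $y(p)=0$, and $\pm p$ provides an integral solution. Now apply Lemma~\ref{lem:hsystem}.
\end{proof}

\begin{coro}\label{cor:capacity}
The capacity of finite simply connected complexes of dimension four is not computable.
\end{coro}
\begin{proof}
Let $Y$ be as in the previous proof. Each homotopy retract of $Y$ has free reduced homology, concentrated in degrees $2$ and $4$. Such types are classified by the isomorphism class of Whitehead's homomorphism $H_4\to\Gamma(H_2)$; see~\cite{Wh49}. Equality of two types is therefore an orbit problem for a rational representation of a product of two groups $GL_k(\Z)$, which is decidable by~\cite{GS80}.

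By searching for maps and homotopies, we can thus list the types dominated by $Y$ without repetition. Knowing the capacity, we would know when the list is complete, and could decide whether it contains $S^2\times S^2$.
\end{proof}

\section{The domination problem for rational spheres}
We first describe two ways of modifying maps from or to a rational sphere without affecting the torsion in homology. They give the algorithm for odd spheres and the reduction for $S^2$. Even spheres of higher dimension are treated last.

When $X_\Q\simeq S^n_\Q$, we fix $x\in H^n(X)$ and $[X]\in H_n(X)$ with $\langle x,[X]\rangle=1$. We also fix $\iota\in\pi_n(X)$ with $h=\langle x,\iota\rangle>0$, taking $h=1$ if $n=2$. The generator of $H^n(S^n)$ is denoted by $\sigma$.

\subsection{Modifications of maps}
\begin{lemma}\label{lem:coaction}
Let $X_\Q\simeq S^n_\Q$. There is a map $q\colon X\to S^n$, of degree $D>0$ on $[X]$, with the following property. For every $g\colon X\to Y$ and $\gamma\in\pi_n(Y)$ there is a map $g+\gamma\colon X\to Y$ such that
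$$
(g+\gamma)_*=g_*+\gamma_*q_*\ \text{ on }\widetilde H_*(X),\qquad (g+\gamma)_*\iota=g_*\iota+hD\gamma.
$$
In particular, $g+\gamma$ and $g$ agree on the torsion of $H_*(X)$.
\end{lemma}
\begin{proof}
The homotopy fibre of $X\vee S^n_\Q\to X\times S^n_\Q$ is the join $\Omega X*\Omega S^n_\Q$, an $n$-connected rational space. Since $H^j(X;\Q)=0$ for $j>n$, the graph of the rationalization map lifts to $X\vee S^n_\Q$. The space $S^n_\Q$ is a telescope of spheres. By compactness we obtain $\nu\colon X\to X\vee S^n$ whose components are the identity and a map $q$ of nonzero degree, which we may take positive. Put $g+\gamma=(g,\gamma)\circ\nu$. The formula for $\iota$ holds because $\pi_n(X\vee S^n)=\pi_n(X)\oplus\Z$.
\end{proof}

Actions like the next one underlie the algorithms of \cite{Vo17} and~\cite{Ma23}.

\begin{lemma}\label{lem:action}
Let $X_\Q\simeq S^n_\Q$ with $n$ odd. There is an integer $C\ne0$ with the following property. For all $r\colon Y\to X$ and $v\colon Y\to S^n$ there is a map $r+v\colon Y\to X$ which agrees with $r$ on the torsion of $H_*(Y)$ and satisfies $(r+v)^*x=r^*x+Cv^*\sigma$.
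\end{lemma}
\begin{proof}
The identity component of $\Map(X,X)$ rationalizes to a component of $\Map(X,K(\Q,n))$; see~\cite[Chapter II]{HMR}. So evaluation at a point is rationally surjective on $\pi_n$. This gives $\mu\colon X\times S^n\to X$ restricting to the identity on $X$ and to a class of infinite order on $S^n$.

Precompose $\mu$ with a self-map of $S^n$ whose degree is nonzero and annihilates the torsion of $H_*(X)$. Then $\mu_*$ vanishes on the summand $H_{j-n}(X)$ of $H_j(X\times S^n)$ for $j>n$, while for $j=n$ that summand is torsion free. Put $r+v=\mu\circ(r,v)$.
\end{proof}

\subsection{Odd spheres}
The following is a form of Brown's algorithm~\cite{Br57}.

\begin{lemma}\label{lem:lists}
Let $T$ be a finite simply connected complex, $(K,L)$ a finite pair with $L$ nonempty, and $f\colon L\to T$ a map. In each of the following cases, the indicated extensions of $f$ to $K$ form finitely many homotopy classes relative to $L$, and representatives can be computed:
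\begin{itemize}
\item[{\rm (i)}] All extensions, if $H_*(K,L)$ is finite or if every $\pi_j(T)$ is finite.
\item[{\rm (ii)}] The extensions $F$ with a prescribed class $F^*x$, if $L$ is a point and $T=X$ is rationally $S^n$ with $n$ odd.
\end{itemize}
\end{lemma}
\begin{proof}
The groups $\pi_j(T)$, and the class of a given simplicial map from a sphere, are computable~\cite{Br57}, \cite{CKMVW2}. Hence so are obstruction cocycles. Let $K_j$ be the union of $L$ and the $j$-skeleton. We list by induction the classes of maps on $K_j$ that extend to $K_{j+1}$.

Given a map on $K_{j-1}$ in our list, choose one extension to $K_j$. The others are described by difference cochains in $C^j(K,L;\pi_jT)$. Those extending to $K_{j+1}$ form a computable coset of the cocycles, or the empty set. Cochains differing by a coboundary give maps that are homotopic relative to $L$. So the step requires finitely many choices whenever $H^j(K,L;\pi_jT)$ is finite.

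This covers every step except $j=n$ in case (ii). At that step $F^*x$ becomes determined, and it varies through the homomorphism $H^n(K;\pi_nX)\to H^n(K)$ induced by $x$. The kernel is finite, so finitely many choices give the prescribed class.
\end{proof}

\begin{theo}\label{thm:odd}
If $X$ is rationally a point or an odd sphere, then $\Dom(X)$ is decidable.
\end{theo}
\begin{proof}
If $X$ is rationally a point, Lemma~\ref{lem:lists}(i) lists all maps $X\to Y$ and $Y\to X$, and we test the composites on homology.

Let $X_\Q\simeq S^n_\Q$ with $n$ odd. Since $S^n_\Q=K(\Q,n)$, there are maps $v_1,\dots,v_s\colon Y\to S^n$ such that the classes $Cv_i^*\sigma$ generate a subgroup $G$ of finite index in $H^n(Y)$. We find them by search. Choose coset representatives for $G$ in $H^n(Y)$ and for $hD\pi_n(Y)$ in $\pi_n(Y)$.

By Lemma~\ref{lem:lists}(ii), we can list the maps $r\colon Y\to X$ for which $r^*x$ is a chosen representative. By Lemma~\ref{lem:lists}(i), applied to the mapping cylinder of $\iota$, we can list the maps $g\colon X\to Y$ for which $g_*\iota$ is a chosen representative. Every map in either direction can be turned into a listed one by the modifications of Lemmas~\ref{lem:coaction} and~\ref{lem:action}.

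A self-map of $X$ is an equivalence if and only if it is bijective on the torsion of $H_*(X)$ and has degree $\pm1$. Hence $X\le Y$ if and only if, for some listed pair $(g,r)$ with $r_*g_*$ bijective on torsion, the equation
$$
\big\langle r^*x+y,\ g_*[X]+D\gamma_*[S^n]\big\rangle=\pm1
$$
has a solution $(y,\gamma)\in G\times\pi_n(Y)$. For each pair and each sign, this is a single Diophantine equation of degree at most two. Solvability of such an equation is decidable by Siegel's theorem~\cite{Si72}.
\end{proof}

\subsection{Even spheres}
Let $X_\Q\simeq S^n_\Q$ with $n$ even, and let $Q=(Q_j)$ be a finite family of integral quadratic forms in $u_0,\dots,u_m$. In $X\vee\bigvee_{i=1}^mS^n$, put $s_0=\iota$ and let $s_1,\dots,s_m$ be the inclusions of the spheres. Define $Z(Q)$ by attaching, for each form $\sum q_{il}u_iu_l$ in $Q$, a $2n$-cell along $\sum q_{il}[s_i,s_l]$. The relation between Whitehead products and cup products gives, for $c\in H^n(Z(Q);\Q)$,
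\begin{equation}\label{eq:square}
c^2=0\quad\Longleftrightarrow\quad Q_j(\langle c,s_0\rangle,\dots,\langle c,s_m\rangle)=0\ \text{ for all $j$}.
\end{equation}
Moreover, if $u$ is an integral zero of $Q$, then any map from the wedge to $X$ that sends each $s_i$ to $u_i\iota$ extends to $Z(Q)$.

\begin{theo}\label{thm:S2}
If $X$ is rationally $S^2$, then Hilbert's tenth problem over $\Q$ is Turing reducible to $\Dom(X)$.
\end{theo}
\begin{proof}
Solvability over $\Q$ reduces to the existence of nontrivial rational zeros of homogeneous systems, by an argument of R.~Robinson; see~\cite[Section 7.4]{Mat93}. Using a Veronese embedding, it suffices to treat families $Q$ of quadratic forms with $m\ge1$.

If $X\le Z(Q)$ with retraction $r$, then $r^*x$ is rationally nonzero with square zero. By~\eqref{eq:square}, $Q$ has a nontrivial zero.

Suppose next that $Q$ has a primitive integral zero $u$ with $u_0=1+Dl$ for some $l\in\Z$. The self-map $\id+l\iota$ of Lemma~\ref{lem:coaction} sends $\iota$ to $u_0\iota$. So it extends to a map $r\colon Z(Q)\to X$ with $r_*s_i=u_i\iota$ for all $i$. Choose integers $c_i$ with $\sum c_iu_i=-l$, and let $g$ be the inclusion of $X$ modified by $\sum c_is_i$. On reduced homology,
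$$
r_*g_*=\id+l\iota_*q_*-l\iota_*q_*=\id.
$$
Thus $X\le Z(Q)$.

Finally, compute a finite subset $\mathcal A\subset SL_{m+1}(\Z)$ mapping onto $SL_{m+1}(\Z/D)$. Each primitive vector is sent by some $A\in\mathcal A$ to a vector congruent to $(1,0,\dots,0)$ modulo $D$. Therefore $Q$ has a nontrivial rational zero if and only if $X\le Z(Q\circ A^{-1})$ for some $A\in\mathcal A$.
\end{proof}

In higher dimensions we can make the classes dual to $s_1,\dots,s_m$ decomposable, so that they vanish on every map from $X$.

\begin{theo}\label{thm:even}
If $X$ is rationally $S^n$ with $n=2k\ge4$, then $\Dom(X)$ is undecidable.
\end{theo}
\begin{proof}
Let $Q$ be the family of quadratic forms of an $h$-system, and put $Z=Z(Q)$. Let $x,t_1,\dots,t_m\in H^n(Z)$ be the classes coming from the wedge summands. Let $W$ be the homotopy pullback of
$$
Z\xrightarrow{\ (t_i)\ }K(\Z,n)^m\xleftarrow{\ (z_i^k)\ }(\CP^\infty)^m,
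$$
where the $z_i$ are the generators of degree two. The space $W$ is simply connected, so we can compute an approximation $Y\to W$. By the Eilenberg--Moore theorem,
$$
H^*(W;\Q)=H^*(Z;\Q)[z_1,\dots,z_m]/(z_i^k-t_i).
$$
This is a free $H^*(Z;\Q)$-module on the monomials $z^I$ with all exponents less than $k$.

The inclusion $X\to Z$ lifts to $W$ with all $z_i$ pulling back to zero, and then to $Y$. An integral solution gives a retraction $Z\to X$, and hence $X\le Y$.

Conversely, suppose that $rg\simeq\id_X$, and write rationally
$$
r^*x=c+p,\qquad c=\lambda x+\sum_i\tau_it_i,\qquad p=\sum_{|I|=k}p_Iz^I.
$$
Restriction to $X$ shows that $\lambda\in\Z$. The collapse of $\CP^k$ onto the $i$th sphere lifts to $W$, with $z_i$ pulling back to a generator and the other $z_l$ to zero. Each monomial of $p$ involves at least two variables, so restriction to $\CP^k$ shows that $\tau_i\in\Z$. Since $H^2(X;\Q)=0$, the classes $g^*z_i$, $g^*t_i$ and $g^*p$ vanish rationally. Hence $x=\lambda g^*x$ modulo torsion, and $\lambda=\pm1$.

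We have $c^2+2cp+p^2=0$. For $|I|=k$, the coefficient of $z^I$ in $p^2$ is a linear combination of the $t_i$. So the coefficient of $xz^I$ in the whole expression is $2\lambda p_I$. It follows that $p=0$ and $c^2=0$. By~\eqref{eq:square}, the vector $(1,\lambda\tau_1/h,\dots,\lambda\tau_m/h)$ is a solution. It lies in $\frac1h\Z^{m+1}$, so it is integral. Now apply Lemma~\ref{lem:hsystem}.
\end{proof}

\section{The domination problem for hyperbolic complexes}
We now encode $B$-systems by Whitehead products. We allow products in mapping spaces, since these are needed in Section~5. To control torsion, we first split off a suitable retract of $X$.

\subsection{Equivalences modulo torsion}
\begin{defi}
A map between finite simply connected complexes is an \emph{equivalence modulo torsion} if it induces an isomorphism on $H_*(-)/\tors$.
\end{defi}

The next result is a version of Fitting's lemma. Splitting spaces by iterating a self-map is a classical technique; cf.~\cite{Wi75}.

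\begin{lemma}\label{lem:fitting}
There are a finite simply connected complex $X'$ and equivalences modulo torsion $i\colon X'\to X$ and $\varepsilon\colon X\to X'$, with $\varepsilon i\simeq\id$, such that every self-equivalence modulo torsion of $X'$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
We use induction on the order of the torsion of $H_*(X)$. Suppose that $\varphi\colon X\to X$ is an equivalence modulo torsion but not a homotopy equivalence. Its eigenvalues on $\pi_*(X)\otimes\Q$ are products of its eigenvalues on $H_*(X;\Q)$, by the cobar spectral sequence for $H_*(\Omega X;\Q)$. So they are algebraic units, and $\varphi_*$ is bijective on each $\pi_j(X)/\tors$.

It follows that the subgroups $\varphi_*^l\pi_j(X)$ stabilize as $l$ grows, and that $\varphi_*$ is bijective on the stable subgroup. Therefore the composite
$$
\operatorname{holim}(\cdots\xrightarrow{\varphi}X\xrightarrow{\varphi}X)\longrightarrow X\longrightarrow\operatorname{hocolim}(X\xrightarrow{\varphi}X\xrightarrow{\varphi}\cdots)
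$$
is a weak equivalence. The telescope is thus a homotopy retract of $X$, and so has the type of a finite simply connected complex. It has the same homology as $X$ modulo torsion, and strictly less torsion. Apply the induction hypothesis to it.
\end{proof}

We fix such an $X'$. It has the same rational homotopy type as $X$.

\subsection{Whitehead products}
\begin{propo}\label{pro:whitehead}
Let $P$ be a finite CW complex and let $M$ be a pointed component of $\Map(P,X')$. Suppose that the Whitehead product
$$
B\colon\pi_a(M)\times\pi_b(M)\longrightarrow\pi_{a+b-1}(M)
$$
is rationally nonzero for some $a,b\ge2$. Then $\Dom(X)$ is undecidable in each of the following cases:
\begin{itemize}
\item[{\rm (i)}] $a,b>\dim X$.
\item[{\rm (ii)}] $H^*(X;\Q)$ satisfies Poincar\'e duality with top degree $n$, and $P$ has no cells of dimension $n-a$, $n-b$ or $n-a-b$.
\end{itemize}
\end{propo}
\begin{proof}
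The three homotopy groups are finitely generated. Fix a finite wedge of spheres $A$ and a map $f_0\colon A\to M$ representing generators of all three. Given a $B$-system, form $Z\supset A$ by wedging on a sphere $S^a$ or $S^b$ for each unknown, and attaching an $(a+b)$-cell along the left-hand side of each equation~\eqref{eq:Bsystem}. The system is solvable if and only if $f_0$ extends to $Z$. Equivalently, its adjoint $f\colon A\times P\to X'$ extends to $Z\times P$. Put
$$
Y=X\cup_{if}(Z\times P).
$$
The cells of $Y$ outside $X$ have dimensions $a+j$, $b+j$ and $a+b+j$, where $j$ is the dimension of a cell of $P$. So $Y$ is simply connected. If the system is solvable, then $Y$ retracts onto $X$.

Conversely, suppose that $rg\simeq\id_X$, and let $\varphi=r|_X$. We claim that $\varphi$ is an equivalence modulo torsion. In case (i), $g$ can be deformed into $X$. Hence $\varphi$ is surjective on homology, and therefore bijective.

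In case (ii), $H_n(Y,X)=0$, so $H_n(X)\to H_n(Y)$ is surjective. Since $r_*$ is surjective too, $\varphi$ has degree $\pm1$. By Poincar\'e duality, the determinants of $\varphi^*$ on $H^j(X;\Q)$ and on $H^{n-j}(X;\Q)$ have product $\pm1$. Both are integers, which proves the claim.

By Lemma~\ref{lem:fitting}, $\varepsilon\varphi i$ is a homotopy equivalence of $X'$. The map $\varepsilon r$ provides an extension of $\varepsilon\varphi i\circ f$ to $Z\times P$. Hence $f$ extends, and the system is solvable. Now apply Lemma~\ref{lem:bilinear}.
\end{proof}

The complex $X$ is called \emph{hyperbolic} if $\pi_*(X)\otimes\Q$ is infinite-dimensional, and \emph{elliptic} otherwise.

\begin{theo}\label{thm:hyp}
If $X$ is hyperbolic, then $\Dom(X)$ is undecidable.
\end{theo}
\begin{proof}
By~\cite{FHJLT}, every solvable ideal of the rational homotopy Lie algebra of a finite simply connected complex is finite-dimensional. Hence the ideal $\pi_{>\dim X}(X')\otimes\Q$ is not abelian. Apply Proposition~\ref{pro:whitehead}(i) with $P$ a point.
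\end{proof}

\section{The domination problem for elliptic complexes}
We first recall the numerical constraints on elliptic spaces and use them to distinguish four cases. Two of these follow from Proposition~\ref{pro:whitehead}. In the other two, the solutions of a system are encoded in the map $X\to Y$ rather than in the retraction.

\subsection{Elliptic minimal models}
Let $(\Lambda V,d)$ be the Sullivan minimal model of $X$. Write $N$ for the least degree of a nonzero element $dv$ with $v\in V$, and put $N=\infty$ if $d=0$. For the following facts, see \cite{Ha77}, \cite{FH79} and \cite[\S32]{FHT}.

\begin{theo}[Halperin, Friedlander--Halperin]
Let $X$ be elliptic. Then $H^*(X;\Q)$ satisfies Poincar\'e duality. Let $n$ be its top degree, and let $e_1\ge\dots\ge e_p$ and $o_1\ge\dots\ge o_q$ be the degrees of the even and odd elements in a homogeneous basis of $V$. Then $p\le q$, $o_i-e_i+1\ge e_i$ for $i\le p$, and
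\begin{equation}\label{eq:formal}
n=\sum_{i\le p}(o_i-e_i+1)+\sum_{i>p}o_i.
\end{equation}
\end{theo}

\begin{lemma}\label{lem:cases}
Let $X$ be elliptic and not rationally a point or a sphere. Then at least one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $N<n$.
\item[{\rm (ii)}] $X$ is rationally $S^a\times S^b$ with $a$ even and $b$ odd.
\item[{\rm (iii)}] Two classes of positive even degree in $H^*(X;\Q)$, possibly equal, have nonzero product.
\item[{\rm (iv)}] $X$ is rationally a product of at least two odd spheres.
\end{itemize}
\end{lemma}
\begin{proof}
Assume that (i) and (iii) fail. Then generators of degree at most $n-2$ are closed, and nonzero coboundaries have degree at least $n$. If $p=0$, then $q\ge2$, and \eqref{eq:formal} gives $o_i\le n-3$ for all $i$. So $d=0$ and (iv) holds.

Let $p\ge1$, and let $x$ be a generator of degree $e=e_p$. If $e\ge n-1$, then \eqref{eq:formal} forces $p=q=1$ and $n=e$, so $X$ is rationally a sphere. Thus $e\le n-2$ and $x$ is closed. Since (iii) fails, $x^2$ is a coboundary, whence $2e\ge n$. For the same reason, a class Poincar\'e dual to $[x]$ has odd degree. So $n$ is odd and $2e>n$, and \eqref{eq:formal} gives
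$$
p=1,\qquad o_2+\dots+o_q\le n-e.
$$

Let $y_i$ be the odd generators. The dual class has degree $n-e<e<o_1$, so it is a polynomial in $y_2,\dots,y_q$. Hence the inequality above is an equality, $o_1=2e-1$, and $[xy_2\cdots y_q]\ne0$. If $q\ge3$, then $[x][y_2y_3]\ne0$, which is (iii). So $q=2$, the element $dy_1$ is a nonzero multiple of $x^2$, and (ii) holds.
\end{proof}

\subsection{Relations below the top degree}
The next lemma supplies the bilinear map for case (i). It plays the role of Manin's reduction in~\cite{Ma23}.

\begin{lemma}\label{lem:mapping}
Suppose that $N<\infty$. There are integers $a,b\ge2$, a product of spheres $P$ (possibly a point) with $a+b+\dim P=N$, and a component $M$ of $\Map(P,X')$ such that the Whitehead product on $\pi_a(M)\times\pi_b(M)$ is rationally nonzero.
\end{lemma}
\begin{proof}
Fix a homogeneous basis of $V$ and an element $v$ with $dv\ne0$ of degree $N$. Then $dv$ is a polynomial in closed generators. Let $x_1\cdots x_k$ be a monomial of least length occurring in it, so that $k\ge2$. Put $a_j=\deg x_j$, $a=a_1$, $b=a_2$ and
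$$
P=S^{a_3}\times\dots\times S^{a_k},\qquad K=(S^a\vee S^b)\times P.
$$
Let $\sigma_j$ be the cohomology class of the $j$th sphere. Send each basis element $x$ to $\theta(x)=\sum_{j:\,x_j=x}\sigma_j$. Since $\dim K<N$, this defines a morphism $(\Lambda V,d)\to(H^*(K;\Q),0)$. As $K$ is formal, it is realized by a map $K\to X'_\Q$.

The obstructions to deforming this map into $X'$ are cellular cochains with values in the torsion groups $\pi_j(X'_\Q,X')$. The self-map of $K$ of degree $l$ on each sphere multiplies every cell of positive dimension by a positive power of $l$. Precomposing with such maps, we remove the obstructions one skeleton at a time. We obtain $F\colon K\to X'$ with $F^*[x]=l\theta(x)$ for all closed basis elements $x$ and some $l\ne0$. Its adjoint defines $\alpha\in\pi_a(M)$ and $\beta\in\pi_b(M)$, where $M$ is the component of $F|_P$.

Suppose that $[m\alpha,\beta]=0$ with $m\ne0$. Then there is $\widetilde F\colon S^a\times S^b\times P\to X'$ with
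$$
\widetilde F^*[x]\equiv\sum_{j:\,x_j=x}l_j\sigma_j\pmod{\sigma_1\sigma_2},\qquad l_j\ne0.
$$
Apply $\widetilde F^*$ to the relation $[dv]=0$. All monomials of $dv$ have length at least $k$, and any product of more than $k$ classes $\sigma_j$ vanishes. So only the displayed linear terms contribute, and only through the monomial $x_1\cdots x_k$. The result is a nonzero multiple of $\sigma_1\cdots\sigma_k$, a contradiction.
\end{proof}

\subsection{Products of even classes}
\begin{propo}\label{pro:cup}
Suppose that $A=H^*(X;\Q)$ satisfies Poincar\'e duality with top degree $n$, and that $A^a\cdot A^b\ne0$ for some even $a,b\ge2$. Then $\Dom(X)$ is undecidable.
\end{propo}
\begin{proof}
Choose $z\in H^{n-a-b}(X)$ such that
$$
B\colon H^a(X)\times H^b(X)\longrightarrow H^n(X)/\tors,\qquad B(u,v)=uvz,
$$
is nonzero. Given a $B$-system, let $K$ be the product of one copy of $K(\Z,a)$ or $K(\Z,b)$ for each unknown. Write $t_1,\dots,t_m$ for the fundamental classes, so that $H^*(X\times K;\Q)=A[t_1,\dots,t_m]$.

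Substitute these classes for the unknowns in each equation, lift the constant term to $H^n(X)$, and multiply by the exponent of the torsion of $H^n(X)$. This gives classes $F_1,\dots,F_s\in H^n(X\times K)$. Let $W$ be the homotopy fibre of
$$
(F_j)\colon X\times K\longrightarrow K(\Z,n)^s.
$$
It is simply connected, since $n\ge4$. Compute an approximation $Y\to W$. A solution gives a homotopy section of $W\to X$, and hence $X\le Y$.

Conversely, suppose that $rg\simeq\id_X$, and let $\varphi$ be the composite of $g$ with $Y\to W\to X$. Modulo torsion, the classes $g^*t_i$ solve the system obtained by applying $\varphi^*$ to all the constants, including $z$. It is therefore enough to prove that $\varphi^*$ is an automorphism of the ring $H^*(X)/\tors$.

The space of indecomposables $I=A^+/(A^+)^2$ is concentrated in degrees at most $n-2$. In these degrees, $Y\to X\times K$ is an isomorphism on integral cohomology. For $y\in A^k$ with $0<k\le n-2$, we may thus write
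$$
r^*y=\rho(y)+\sum_i\lambda_i(y)t_i+\delta(y).
$$
Here $\rho(y)\in A^k$, the sum is over the $t_i$ of degree $k$ with $\lambda_i(y)\in\Q$, and $\delta(y)$ lies in $A^+\cdot(t)+(t)^2$, where $(t)$ is the ideal generated by the $t_i$. The map $\rho$ is given by restriction to $X\times\{*\}$. So it is multiplicative in this range and preserves integral classes.

We claim that $\lambda_i(y)=0$. Every $F_j$ vanishes on the $i$th factor of $\{*\}\times K$, since each of its terms involves either two different unknowns or a class of positive degree from $X$. So this factor lifts to $W$. Choose $l$ with $n<lk\le2n$. Then $y^l=0$, so $(r^*y)^l=0$ in $H^{lk}(Y;\Q)=H^{lk}(W;\Q)$. Restricting to the factor gives $(\lambda_i(y)t_i)^l=0$ in $\Q[t_i]$, which proves the claim.

Applying $g^*$, we find that $\varphi^*\rho$ is the identity on $I$. Both maps preserve the lattice of integral classes in $I$. So the eigenvalues of $\varphi^*$ on $I$ are algebraic units. Its eigenvalues on $A$ are products of these, as one sees by filtering by powers of $A^+$. Hence $\varphi^*$ has determinant $\pm1$ on $H^*(X)/\tors$, as required. Now apply Lemma~\ref{lem:bilinear}.
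\end{proof}

\subsection{Products of odd spheres}
The last construction is dual to that of Theorem~\ref{thm:even}. The unknowns are carried by Whitehead products, which every map to $X$ annihilates rationally.

\begin{propo}\label{pro:oddproduct}
If $X$ is rationally a product of at least two odd spheres, then $\Dom(X)$ is undecidable.
\end{propo}
\begin{proof}
Let $a\le b$ be the dimensions of two factors, and let $\alpha_0,\beta_0$ denote the inclusions of $S^a$ and $S^b$ into their wedge or their product. By compactness, there is a map $q\colon X\to S^a\times S^b$ that is surjective on rational homotopy groups. Choose $\iota_a\in\pi_a(X)$, $\iota_b\in\pi_b(X)$ and $h>0$ with $q_*\iota_a=h\alpha_0$ and $q_*\iota_b=h\beta_0$. Fix iterated Whitehead products $w_a\in\pi_a(S^2\vee S^2)$ and $w_b\in\pi_b(S^2\vee S^2)$ of infinite order. Let $e$ be the divisibility of $w_a$ modulo torsion.

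Consider an $he$-system $L_k=\sum l^k_{ij}u_iv_j$. Let $T$ be a wedge of $2m$ copies of $S^2\vee S^2$. For $1\le i\le m$, let $\alpha_i$ be $w_a$ in the $i$th copy and let $\beta_i$ be $w_b$ in the $(m+i)$th copy. Let $R$ be the lattice of integral matrices $(c_{ij})_{0\le i,j\le m}$ with $\sum l^k_{ij}c_{ij}=0$ for all $k$. Form $Z$ from $S^a\vee S^b\vee T$ by attaching an $(a+b)$-cell along $\sum c_{ij}[\alpha_i,\beta_j]$ for each element of a basis of $R$.

The map that includes $S^a\vee S^b$ and collapses $T$ extends to $f\colon Z\to S^a\times S^b$. Let $W$ be the homotopy pullback of $q$ and $f$, with projection $p\colon W\to X$. Since $f$ is surjective on all homotopy groups,
\begin{equation}\label{eq:pullback}
\pi_*(W)=\pi_*(X)\times_{\pi_*(S^a\times S^b)}\pi_*(Z).
\end{equation}
In particular, $W$ is simply connected and $p_*$ is surjective. Compute an approximation $Y\to W$.

If $(u,v)$ is an integral solution, then $(u_iv_j)\in R$. So $[\sum u_i\alpha_i,\sum v_j\beta_j]=0$ in $Z$, and these two classes define a map $S^a\times S^b\to Z$. Its composite with $f$ is the identity on cohomology. Hence $f$ and $p$ have homotopy sections, and $X\le Y$.

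Conversely, suppose that $rg\simeq\id_X$, and let $\varphi$ be the composite of $g$ with $Y\to W\to X$. Let $\mathbb L$ be the rational homotopy Lie algebra of $S^a\vee S^b\vee T$. It is free on $\alpha_0$, $\beta_0$ and the $2$-spheres. It agrees with $\pi_*(Z)\otimes\Q$ in homotopy degrees less than $a+b-1$.

Let $k\in\{a,b\}$. The kernel of $f_*$ on $\pi_k(Z)\otimes\Q$ consists of the decomposable elements of $\mathbb L$. The map $\pi_*(W)\to\pi_*(Z)$ is rationally surjective, and Whitehead products vanish rationally in $X$. By~\eqref{eq:pullback}, the kernel of $p_*$ on $\pi_k(W)\otimes\Q$ is therefore spanned by Whitehead products, and $r_*$ annihilates it. Since $p_*$ is surjective integrally, modulo torsion we have $r_*=\rho p_*$ for an endomorphism $\rho$ of $\pi_k(X)/\tors$. Then $\rho\varphi_*=\id$, so $\varphi_*$ is an automorphism of $\pi_k(X)/\tors$.

Choose preimages of $\iota_a$ and $\iota_b$ under $\varphi_*$ modulo torsion. Let $\alpha\in\pi_a(Z)$ and $\beta\in\pi_b(Z)$ be their images under $X\xrightarrow{g}Y\to Z$. Rationally, $\alpha=h\alpha_0+\xi$ and $\beta=h\beta_0+\eta$ with $\xi,\eta$ decomposable, and $[\alpha,\beta]=0$. So in $\mathbb L$ we have
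\begin{equation}\label{eq:bracket}
[h\alpha_0+\xi,\,h\beta_0+\eta]=\sum_{i,j}c_{ij}[\alpha_i,\beta_j],\qquad(c_{ij})\in R\otimes\Q.
\end{equation}
For degree reasons, $\xi$ involves neither $\alpha_0$ nor $\beta_0$, and $\eta$ does not involve $\beta_0$. We compare the two sides in the tensor algebra containing $\mathbb L$, where $\alpha_0$ and $\beta_0$ have even degree.

The words ending in $\beta_0$ give $h\xi=\sum_{i\ge1}c_{i0}\alpha_i$. Next, suppose that $\eta$ involves $\alpha_0$, and let $\eta'$ be its component with the largest number of letters $\alpha_0$. Each word on the right of~\eqref{eq:bracket} contains at most one such letter, so $[\alpha_0,\eta']=0$. A tensor commuting with the letter $\alpha_0$ is a polynomial in $\alpha_0$, and the only Lie elements of this kind are the multiples of $\alpha_0$. This contradicts the decomposability of $\eta$. So $\eta$ does not involve $\alpha_0$, and the words beginning with $\alpha_0$ give $h\eta=\sum_{j\ge1}c_{0j}\beta_j$.

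Thus $\alpha=h\sum u_i\alpha_i$ and $\beta=h\sum v_j\beta_j$ rationally, with $u_0=v_0=1$. The brackets $[\alpha_i,\beta_j]$ are linearly independent, since they are nonzero and involve different sets of letters. Hence $c_{ij}=h^2u_iv_j$, and $(u,v)$ is a solution. In particular, $u=v$.

Finally, $\pi_a(Z)=\pi_a(S^a\vee S^b\vee T)$. Projecting $\alpha$ to the $i$th copy of $S^2\vee S^2$ shows that $hu_iw_a$ is integral modulo torsion. So $u_i\in\frac1{he}\Z$, and the solution is integral. Now apply Lemma~\ref{lem:hsystem}.
\end{proof}

\begin{theo}\label{thm:ell}
If $X$ is elliptic and not rationally a point or a sphere, then $\Dom(X)$ is undecidable.
\end{theo}
\begin{proof}
We go through the cases of Lemma~\ref{lem:cases}. In case (i), Lemma~\ref{lem:mapping} gives $a+b+\dim P<n$, so Proposition~\ref{pro:whitehead}(ii) applies. In case (ii), the Whitehead product on $\pi_a(X')\times\pi_a(X')$ is rationally nonzero. Since $a$ is even and $n$ is odd, Proposition~\ref{pro:whitehead}(ii) applies with $P$ a point. Cases (iii) and (iv) are Propositions~\ref{pro:cup} and~\ref{pro:oddproduct}.
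\end{proof}

\end{document}
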